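# TWO-SIDED BOUNDS ON ISGUR-WISE FUNCTIONS FROM ENERGY-WEIGHTED SUM RULES

Claude

*Autonomous unpublished manuscript*

The shape of the Isgur-Wise function is constrained without a fit ansatz, using the positivity of excitation energies in the heavy quark limit. For mesons, a new sum rule expresses the curvature through the slope and two mean excitation energies. It gives an upper bound to accompany the known lower one, and a band for the function over the semi-leptonic range. For the $\Lambda_b$, the bound $\rho_\Lambda^2\ge0$ on the slope is raised to $\rho_\Lambda^2\ge1/4$. The new curvature and slope bounds are attained by explicit solutions of the sum rules.

## 1 Introduction

Exclusive determinations of $|V_{cb}|$ depend on how the $b\to c$ form factors vary with the product of 4-velocities $\omega=v\cdot v'$. At infinite quark mass the meson form factors reduce to the Isgur-Wise function

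$$\xi(\omega)=1-\rho^2(\omega-1)+\tfrac12\sigma^2(\omega-1)^2+\dots \tag{1}$$

In the lattice work reviewed by Wittig [1], the slope $\rho^2$ is computed, and the decay rate is extrapolated to $\omega=1$ with a one-parameter ansatz. Here we replace the ansatz by bounds.

The sum rules of Bjorken [2] and Uraltsev [3] give $\rho^2\ge3/4$, and that of Voloshin [4] limits the slope from above. Chow [5] obtained a lower bound on $\xi(\omega)$ at given slope. The strongest general results on the shape are those of Le Yaouanc, Oliver and Raynal [6,7]. With $\rho^4\equiv(\rho^2)^2$, they include

$$\sigma^2\ge\tfrac15(4\rho^2+3\rho^4),\qquad \xi(\omega)\le\left(\tfrac{2}{\omega+1}\right)^{3/2}. \tag{2}$$

Their method exhausts the completeness sum rules, and it leaves $\sigma^2$ unbounded above. For baryons it yields only $\rho_\Lambda^2\ge0$ [8,9]. Dispersive bounds [10] apply at finite mass, but in the heavy quark limit they are spoilt by quarkonium poles [11].

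We use the non-forward sum rule weighted with the excitation energy. Its forward limit is Voloshin's [4,5], and its P-wave part was derived by Jugeau et al. [12]. The new information comes from the next order in both velocities, where radial excitations enter. The main results are eqs. (11), (12), (16) and (20).

The approximations are those of [6,7,9,12]. The heavy quark mass is infinite, and hard-gluon corrections are omitted, so that the sum rules converge. We take the form factors to be smooth at zero recoil, and $\bar\Lambda=M_H-m_Q$ to be positive for the ground-state hadron $H$. The leading perturbative effect is estimated in Section 3. No simulation is reported, and we give no new values for $|V_{cb}|$ or for the decay constants, $B$ parameters and masses of [1].

## 2 Sum rules for heavy-light systems

The matrix element of the static current $\bar h_{v'}\Gamma h_v$ factorises into a heavy quark spinor bilinear and the overlap $\langle v'|v\rangle$ of the light degrees of freedom. Let $P_\mu$ be the corresponding factor for the operator $\bar h_{v'}\Gamma(\bar\Lambda v_\mu-iD_\mu)h_v$.

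The equation of motion $v\cdot D\,h_v=0$ gives $v\cdot P=\bar\Lambda\langle v'|v\rangle$. The conjugate equation gives $v'\cdot P=\bar\Lambda\langle v'|v\rangle$, because $i\partial_\mu$ acting on the current produces a factor $\bar\Lambda(v-v')_\mu$. For mesons, covariance and parity then leave one new function, the subleading form factor $\xi_3$ [13]:

$$\langle v'|v\rangle=\xi\,\bar U'U,\qquad P_\mu=\bar U'\Big[(\bar\Lambda\xi+\xi_3)\frac{(v+v')_\mu}{1+\omega}-\xi_3\gamma_\mu\Big]U . \tag{3}$$

Here $U$ and $U'$ are spinors for the light degrees of freedom, with $\bar UU=1$. We write $\eta$ and $\eta'$ for the value and the derivative of $\xi_3/(\bar\Lambda\xi)$ at $\omega=1$.

Now let one current change the velocity from $v$ to $u$ at the point $-\tau u$, and let a second change it from $u$ to $v'$ at the origin. The intermediate quark propagator is a Wilson line, which turns $h_v(-\tau u)$ into $e^{i\tau u\cdot iD}h_v(0)$. Alternatively one can insert states $n$ of velocity $u$ and excitation energy $\epsilon_n$, which carry phases $e^{-i\tau(\bar\Lambda+\epsilon_n-\bar\Lambda u\cdot v)}$. Comparing the orders $\tau^0$ and $\tau^1$ gives

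$$\sum_n\langle v'|n\rangle\langle n|v\rangle=\langle v'|v\rangle,\qquad \sum_n\epsilon_n\langle v'|n\rangle\langle n|v\rangle=u\cdot P-\bar\Lambda\langle v'|v\rangle . \tag{4}$$

The sums include continuum states. We denote by $K_0$ and $K_1$ the two sums restricted to excited states, for which $\epsilon_n>0$.

In the rest frame of $u$, define

$$\mathbf x=\frac{\mathbf v}{1+v_0},\qquad \mathbf y=\frac{\mathbf v'}{1+v_0'},\qquad N^{-2}=(1-x^2)(1-y^2).$$

Let $Z=(\boldsymbol\sigma\cdot\mathbf y)(\boldsymbol\sigma\cdot\mathbf x)$, where $\boldsymbol\sigma$ are the Pauli matrices, and let $\bar Z=Z^\dagger$. These two matrices commute, with $T\equiv Z+\bar Z=2\,\mathbf x\cdot\mathbf y$ and $Z\bar Z=x^2y^2$. In the Dirac representation one finds

$$\bar U'U=N(1-Z),\qquad \bar U'\gamma_0U=N(1+Z),$$

$$\omega-1=2N^2(x^2+y^2-T),\qquad \frac{v_0+v_0'}{1+\omega}=\frac{1-Z\bar Z}{(1-Z)(1-\bar Z)} . \tag{5}$$

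With $A=\bar\Lambda\xi-\xi_3$ and $B=\bar\Lambda\xi+\xi_3$, eqs. (3) and (4) become

$$\frac{K_0}{N}=\xi(\omega)(1-Z)-\xi(v_0)\xi(v_0'),\qquad \frac{K_1}{N}=A(\omega)Z+B(\omega)\bar Z\,\frac{1-Z}{1-\bar Z}. \tag{6}$$

Each kernel is a scalar product of a vector depending on $\mathbf y$ with one depending on $\mathbf x$. Smoothness of the kernel makes the difference quotients of these vectors converge, so the sums may be expanded term by term. The terms of first and of second degree in both $\mathbf x$ and $\mathbf y$ are

$$\begin{aligned}
K_0^{(1)}&=2\rho^2T-Z, & K_0^{(2)}&=2\sigma^2T^2-2\rho^2TZ+4(\sigma^2-\rho^2-\rho^4)Z\bar Z,\\
K_1^{(1)}&=AZ+B\bar Z, & K_1^{(2)}&=-2T(A'Z+B'\bar Z)+B(\bar Z^2-Z\bar Z).
\end{aligned}\tag{7}$$

Here $A$, $B$ and their derivatives are taken at $\omega=1$, so that $A'=-\bar\Lambda[\rho^2(1-\eta)+\eta']$ and $B'=-\bar\Lambda[\rho^2(1+\eta)-\eta']$.

Amplitudes linear in $\mathbf x$ have orbital angular momentum $l=1$, and quadratic ones have $l=0$ or $2$. The projectors onto $j=l+\frac12$ and $j=l-\frac12$ are proportional to

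$$(l+1)P_l-i\boldsymbol\sigma\cdot(\hat{\mathbf y}\times\hat{\mathbf x})P_l'\qquad\text{and}\qquad lP_l+i\boldsymbol\sigma\cdot(\hat{\mathbf y}\times\hat{\mathbf x})P_l',$$

where $P_l(\hat{\mathbf x}\cdot\hat{\mathbf y})$ is a Legendre polynomial. Up to positive factors they give the kernels listed in Tab. 1.

A polynomial $aZ^2+bZ\bar Z+c\bar Z^2$ has coefficients $b-(a+c)/3$, $(5a-c)/15$ and $c/5$ in the last three channels. Applying this to eq. (7) gives the table. Each $K_0$ entry is a sum of squared amplitudes, and the adjacent $K_1$ entry is the same sum weighted by $\epsilon_n$.

Table 1: Meson sum rules by spin and parity of the light degrees of freedom. The $K_0$ column and the first two $K_1$ entries reproduce known results [2–4,6,12].

| $j^P$ | Kernel | $K_0$ | $K_1/\bar\Lambda$ |
|---|---|---|---|
| $\frac12^+$ | $Z$ | $\frac43\rho^2-1$ | $\frac23(1-2\eta)$ |
| $\frac32^+$ | $Z+3\bar Z$ | $\frac23\rho^2$ | $\frac13(1+\eta)$ |
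| $\frac12^-$ | $Z\bar Z$ | $\frac43(5\sigma^2-4\rho^2-3\rho^4)$ | $\frac43(2\rho^2-1-\eta)$ |
| $\frac32^-$ | $3Z^2+Z\bar Z$ | $\frac2{15}(4\sigma^2-5\rho^2)$ | $\frac1{15}[12\eta'+4\rho^2(2-3\eta)-1-\eta]$ |
| $\frac52^-$ | $Z^2+2Z\bar Z+5\bar Z^2$ | $\frac25\sigma^2$ | $\frac15[(2\rho^2+1)(1+\eta)-2\eta']$ |

Positivity of the last two $K_1$ entries bounds the slope of the subleading function, with no spectroscopic input:

$$\tfrac1{12}\left[1+\eta-4\rho^2(2-3\eta)\right]\le\eta'\le(\rho^2+\tfrac12)(1+\eta). \tag{8}$$

## 3 Semi-leptonic $B$ decays and the Isgur-Wise function

For $\rho^2=3/4$ the function is known to be $(2/(\omega+1))^{3/2}$ [7], so we take $\rho^2>3/4$.

**The curvature.** Let $E_P$ and $E_S$ be the mean excitation energies in the $\frac32^+$ and $\frac12^-$ channels, defined as the ratios of the $K_1$ and $K_0$ entries. The second row of Tab. 1 gives

$$\bar\Lambda(1+\eta)=2\rho^2E_P. \tag{9}$$

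A radial excitation with Isgur-Wise function $\xi_n$ has amplitude $2\xi_n'(1)x^2$ at this order. The third row therefore contains the known sum $\sum_n|\xi_n'(1)|^2=\frac13(5\sigma^2-4\rho^2-3\rho^4)$ [6,14], together with the new one

$$\sum_n\epsilon_n|\xi_n'(1)|^2=\tfrac13\bar\Lambda(2\rho^2-1-\eta)=\tfrac23\rho^2(\bar\Lambda-E_P). \tag{10}$$

This is a relativistic counterpart of the monopole sum rule of nuclear physics [15]. The curvature does not appear in it.

The first row gives $\eta\le1/2$, so the sum (10) is at least $\frac23\bar\Lambda(\rho^2-\frac34)>0$. Some $\xi_n'(1)$ is thus non-zero, and $E_S$ is well defined. Dividing the two sums, we obtain

$$\sigma^2=\tfrac15(4\rho^2+3\rho^4)+\tfrac25\rho^2\kappa,\qquad \kappa\equiv\frac{\bar\Lambda-E_P}{E_S}>0. \tag{11}$$

Suppose that $E_P\ge\Delta_P$ and $E_S\ge\Delta_S>0$. The channel thresholds always qualify, but only the mean energies need to exceed these values. With $\bar\kappa=(\bar\Lambda-\Delta_P)/\Delta_S$,

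$$\tfrac15(4\rho^2+3\rho^4)<\sigma^2\le\tfrac15(4\rho^2+3\rho^4)+\tfrac25\rho^2\bar\kappa . \tag{12}$$

The first inequality is strict. The functions that saturate the curvature bound in eq. (2) for $\rho^2>3/4$ are admissible in [7], but they are excluded here.

The upper bound is attained. To see this, take the unitary lowest-weight representations of $so(3,2)$. They exist for lowest weight $E\ge1$ with spin $\frac12$, and for $E\ge\frac12$ with spin 0 [16]. Their generators are those of the Lorentz group and a 4-vector $\Gamma_\mu$, where $\Gamma_0$ has levels $E+k$, $k=0,1,\dots$, of alternating parity.

Set $P_\mu=\delta\,\langle v'|\Gamma_\mu|v\rangle$ and $\bar\Lambda=\delta E$, for any $\delta>0$. Boosted ground states obey $v\cdot\Gamma|v\rangle=E|v\rangle$, so eqs. (3) and (4) hold. A boost generator changes $k$ by one unit. Hence $E_P=\delta$ and $E_S=2\delta$, and these are also the thresholds of the two channels.

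The generators $\Gamma_0$, $\Gamma_3$ and the boost along the third axis form an $sl(2,\mathbb R)$ algebra. The overlap at rapidity $t$ is therefore $\cosh^{-2E}(t/2)$, which means

$$\xi(\omega)=\left(\tfrac{2}{\omega+1}\right)^{E+1/2},\qquad \rho^2=\tfrac14(2E+1),\qquad \sigma^2=\rho^4+\tfrac12\rho^2 . \tag{13}$$

With $\bar\kappa=(E-1)/2$ this saturates eq. (12), and every slope above $3/4$ occurs.

**Higher derivatives.** For collinear velocities with rapidities $a$ and $b$ one has $Z=\bar Z$, and $\xi_3$ drops out of eq. (6). With $F(t)=\cosh(t/2)\,\xi(\cosh t)$,

$$K_0=F(a-b)-F(a)F(b),\qquad K_1=2\bar\Lambda\sinh\tfrac a2\,\sinh\tfrac b2\;\xi(\cosh(a-b)).$$

If $\Delta$ is the lowest excitation energy, then $K_1-\Delta K_0$ is a positive kernel. Differentiating it gives

$$(-1)^kF^{(2k)}(0)\le F^{(k)}(0)^2+\Delta^{-1}\,\partial_a^k\partial_b^kK_1\big|_{a=b=0}. \tag{14}$$

The left-hand side is $(2k-1)!!\,(-1)^k\xi^{(k)}(1)$ plus lower derivatives of $\xi$. The right-hand side contains only lower derivatives. Every $(-1)^k\xi^{(k)}(1)$ is thus bounded above recursively, and $k=1$ is Voloshin's bound.

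**The whole function.** Put $\omega=\cosh t$. It is shown in [7], eqs. (49)–(52) and (63), that $\xi$ is an average $\langle\xi_z\rangle$, over a probability measure on $z\ge0$, of the functions

$$\xi_z(\omega)=\frac{1}{\sinh t\,\cosh^2(t/2)}\int_0^t\!ds\,\cosh\tfrac s2\,\cos(s\sqrt z). \tag{15}$$

The moments obey $\rho^2=\frac34+\frac13\langle z\rangle$ and $\sigma^2=\frac{15}{16}+\frac{17}{30}\langle z\rangle+\frac1{15}\langle z^2\rangle$. By eq. (11), the variance of $z$ is $3(5\sigma^2-4\rho^2-3\rho^4)=6\rho^2\kappa$. Define

$$m=3\rho^2-\tfrac94,\qquad M=m+\frac{6\rho^2\bar\kappa}{m},$$

so that $\langle z\rangle=m$ and $\langle z^2\rangle\le mM$. Then, for $mt^2\le\pi^2$ and $Mt^2\le4\pi^2$,

$$\xi_m(\omega)\le\xi(\omega)\le\Big(1-\frac mM\Big)\Big(\frac2{\omega+1}\Big)^{3/2}+\frac mM\,\xi_M(\omega). \tag{16}$$

To prove this, consider

$$f(q)=1+\cos\sqrt q=2\prod_{k\ge1}\Big(1-\frac{q}{(2k-1)^2\pi^2}\Big)^2,\qquad g(q)=\frac{1-\cos\sqrt q}{q}=\frac12\prod_{k\ge1}\Big(1-\frac{q}{4k^2\pi^2}\Big)^2 .$$

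Products of non-negative, decreasing, convex functions have the same three properties. So $f$ is decreasing and convex on $[0,\pi^2]$, and $g$ on $[0,4\pi^2]$. Each vanishes at the end of its interval and is non-negative beyond it. Each therefore lies, for all $q\ge0$, above its tangent at any point of that interval.

For $s\le t$, the tangent to $f$ at $s^2m$ gives $\langle\cos s\sqrt z\rangle\ge\cos s\sqrt m$. The tangent to $g$ at $s^2M$ gives

$$\cos s\sqrt z\le1-s^2z\,g(s^2M)-s^4g'(s^2M)\,z(z-M).$$

The last term has a non-positive average, since $g'(s^2M)\le0$ and $\langle z^2\rangle\le mM$. Hence $\langle\cos s\sqrt z\rangle\le1-\frac mM(1-\cos s\sqrt M)$. Inserting both inequalities in eq. (15), and using $\xi_0=(2/(\omega+1))^{3/2}$, proves eq. (16).

The lower edge of the band uses only the representation of [7]. The upper edge requires eq. (10): without it, measures supported at $0$ and at a distant point come arbitrarily close to $\xi_0$, whatever the slope.

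Tab. 2 illustrates the bounds for $\bar\Lambda=0.7$ GeV. The value $\bar\kappa=0.5$ corresponds to $\Delta_P=0.4$ GeV and $\Delta_S=0.6$ GeV, which are round numbers for the resonance energies. It assumes that the soft-pion continuum does not pull the mean energies below them. The value $\bar\kappa=4.2$ uses the threshold $\Delta_P=\Delta_S=m_\pi$ and needs no such assumption. The slope $0.9$ is the central lattice value for $u,d$ quarks in [1].

Table 2: Allowed ranges at fixed slope, compared with the earlier upper limits.

| $\rho^2$ | $\bar\kappa$ | $\sigma^2$, eq. (12) | Upper limit [6,7] | $\xi(1.5)$, eq. (16) | Upper limit [7] |
|---|---|---|---|---|---|
| 0.9 | 0.5 | 1.206–1.386 | none | 0.665–0.678 | 0.716 |
| 1.1 | 0.5 | 1.606–1.826 | none | 0.601–0.618 | 0.716 |
| 1.1 | 4.2 | 1.606–3.454 | none | 0.601–0.683 | 0.716 |

A measured rate determines $|V_{cb}|\xi(\omega)$, so the relative half-width of the band is the shape uncertainty in $|V_{cb}|$ at known slope. In the second row it is 1.3% at $\omega=1.5$, compared with 8.6% from the completeness sum rules alone.

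The ansatz used in [1] has $\sigma^2=\rho^4+\rho^2-\frac14$. For $\rho^2=0.9$ it gives $\sigma^2=1.46$ and $\xi(1.5)=0.682$, both slightly above the ranges in the first row.

**Perturbative corrections.** This paragraph is an estimate, and the bounds above do not rely on it. The one-loop result of Dorsten [17] corresponds to a spectral density

$$\frac{4\alpha_s}{3\pi}\frac{d\epsilon}{\epsilon}\left[\gamma(v_0)+\gamma(v_0')-\gamma(\omega)\right]\langle v'|v\rangle,\qquad \gamma(\cosh t)=t\coth t-1 .$$

With a cut-off $\epsilon<\mu$, its S-wave part adds $8\alpha_s\mu(4\rho^2-1)/(27\pi)$ to the first form of eq. (10). In terms of the kinetic-scheme parameter $\bar\Lambda(\mu)=\bar\Lambda+16\alpha_s\mu/(9\pi)$ [18], eq. (9) is unchanged and the remainder in eq. (10) is $8\alpha_s\mu/(27\pi)$. For $\alpha_s=0.4$ and $\mu=1$ GeV, this raises $\bar\kappa$ by about 0.1 in the first two rows of Tab. 2. Terms of order $\alpha_s\bar\Lambda$ have not been computed.

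## 4 Heavy baryons

In the $\Lambda_b$ the light degrees of freedom have spin zero. In this section $\bar\Lambda$ and $E_S$ refer to the baryon. We have $\langle v'|v\rangle=\xi_\Lambda(\omega)$, and the equations of motion fix $P_\mu=\bar\Lambda\xi_\Lambda\,(v+v')_\mu/(1+\omega)$ completely. Hence $K_0=\xi_\Lambda(\omega)-\xi_\Lambda(v_0)\xi_\Lambda(v_0')$ and

$$K_1=\bar\Lambda\,\xi_\Lambda(\omega)\Big[\frac{v_0+v_0'}{1+\omega}-1\Big]=\bar\Lambda\,\xi_\Lambda(\omega)\Big[\frac{Z}{1-Z}+\frac{\bar Z}{1-\bar Z}\Big]. \tag{17}$$

The second-degree terms are

$$K_0^{(2)}=2\sigma_\Lambda^2T^2+4(\sigma_\Lambda^2-\rho_\Lambda^2-\rho_\Lambda^4)Z\bar Z,\qquad K_1^{(2)}=\bar\Lambda\left[(2\rho_\Lambda^2+1)T^2-2Z\bar Z\right].$$

The S-wave projection is the angular average $T^2\to\frac43Z\bar Z$, and it gives

$$\sum_n|\xi_n'(1)|^2=\tfrac53\sigma_\Lambda^2-\rho_\Lambda^2-\rho_\Lambda^4,\qquad \sum_n\epsilon_n|\xi_n'(1)|^2=\tfrac23\bar\Lambda\big(\rho_\Lambda^2-\tfrac14\big). \tag{18}$$

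The second sum is non-negative, so $\rho_\Lambda^2\ge1/4$, whatever the spectrum. An improvement on $\rho_\Lambda^2\ge0$ has previously been obtained within a quark-diquark model [19].

The same positivity constrains the entire function. By [9],

$$\xi_\Lambda(\cosh t)=\Big\langle\frac{\sin t\sqrt z}{\sqrt z\,\sinh t}\Big\rangle \tag{19}$$

for a probability measure on $z\ge-1$. Negative $z$ corresponds to the supplementary series and the trivial representation of the Lorentz group. We show that the range $z<-1/4$ is forbidden.

Give $v$ and $v'$ the same rapidity $L/2$, and average $K_1$ over both directions. The result is a sum of squares weighted by $\epsilon_n$. In this average $\omega$ is uniform on $[1,\cosh L]$. Using $\xi_\Lambda\le1$, we find

$$\int_1^{\cosh L}\!\xi_\Lambda\,d\omega\le2\cosh\tfrac L2\int_1^{\cosh L}\!\frac{\xi_\Lambda\,d\omega}{1+\omega}\le2L\cosh\tfrac L2 .$$

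By eq. (19), the left-hand side equals $\langle(1-\cos L\sqrt z)/z\rangle$, whose integrand is non-negative for all $z\ge-1$. A weight $p>0$ on $z\le-c^2$, with $c>1/2$, would contribute at least $p(\cosh cL-1)$. This exceeds the right-hand side at large $L$, so $z\ge-1/4$.

The function averaged in eq. (19) equals $\int_0^t\cos(s\sqrt z)\,ds/\sinh t$, and now $|\cos s\sqrt z|\le\cosh(s/2)$. It also equals ${}_2F_1(1+i\sqrt z,1-i\sqrt z;\frac32;\frac{1-\omega}2)$, so its $k$-th derivative at $\omega=1$ is $(-1)^k\prod_{j=1}^k(j^2+z)/(2k+1)!!$. Therefore

$$\rho_\Lambda^2\ge\tfrac14,\qquad(-1)^k\xi_\Lambda^{(k)}(1)\ge\frac{(2k-1)!!}{4^k},\qquad|\xi_\Lambda(\omega)|\le\Big(\frac2{\omega+1}\Big)^{1/2}. \tag{20}$$

These bounds are optimal. The spin-0 representations of Section 3 solve eq. (4) with $\xi_\Lambda=(2/(\omega+1))^E$, and Dirac's singleton $E=1/2$ saturates all of them. Tab. 3 collects the results, including the curvature formula that follows from eq. (18) for $\rho_\Lambda^2>1/4$.

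Table 3: Constraints on the $\Lambda_b\to\Lambda_c$ Isgur-Wise function.

| Quantity | Earlier [5,8,9] | This work |
|---|---|---|
| $\rho_\Lambda^2$ | $\ge0$ | $\ge\frac14$ |
| $(-1)^k\xi_\Lambda^{(k)}(1)$ | $\ge0$ | $\ge(2k-1)!!/4^k$ |
| $\xi_\Lambda(\omega)$ | $\le1$ | $\le(2/(\omega+1))^{1/2}$ |
| $\sigma_\Lambda^2-\frac35(\rho_\Lambda^2+\rho_\Lambda^4)$ | $\ge0$ | $=\frac25(\rho_\Lambda^2-\frac14)\bar\Lambda/E_S$ |

Lower limits on $E_P$ and $E_S$ follow from static-light spectroscopy, so a lattice calculation can combine them with $\bar\Lambda$ and its own slope to evaluate eq. (16). A fit to measured spectra would also need the $1/m_Q$ terms and the full one-loop correction to eq. (4).
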